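\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\SSS}{\mathbb S}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\dot B}\newcommand{\ee}{\varepsilon}
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}\newcommand{\F}{\mathcal F}
\newcommand{\Rl}{\mathcal R_\lambda}\newcommand{\Hh}{\mathcal H}
\newcommand{\T}{\mathcal T}\newcommand{\D}{\mathcal D}\newcommand{\Bb}{\mathcal B}
\DeclareMathOperator{\Div}{div}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

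\title[The Ericksen--Leslie system with arbitrary bounded density]{The inhomogeneous Ericksen--Leslie system with arbitrary bounded density: sharp Besov ranges and a critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the simplified Ericksen--Leslie system in $\RR^N$ when the initial density is bounded above and below, with no restriction on its regularity or its oscillation. For $3\le N\le15$ we determine exactly the critical Besov spaces in which a small velocity and a small director gradient give a global solution with the natural scale-invariant bound. The two thresholds are explicit and different, and uniqueness needs no extra regularity. For $N\ge16$ the bound fails in every critical space, even for smooth compactly supported velocities.
\end{abstract}
\maketitle

\section{Introduction and main results}

The molecules of a nematic liquid crystal have a preferred direction. In the theory of Ericksen \cite{E} and Leslie \cite{Le} this direction is carried by the flow and exerts a stress on it. We consider the density-dependent form of the simplified model (see \cite{LL}) on $\RR_+\times\RR^N$:
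\begin{equation}\label{EL}
\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\qquad \Div u=0,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)-\Delta u+\nabla\Pi=-\rho^\varsigma\,\T[d],\\
\partial_td+u\cdot\nabla d-\Delta d=|\nabla d|^2d,\qquad |d|=1,\\
(\rho,u,d)_{|t=0}=(\rho_0,u_0,d_0).
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the pressure $\Pi$ and the director $d$. We write $\T[d]=\Div(\nabla d\odot\nabla d)$, where $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The choice $\varsigma=1$ gives the system of De Anna \cite{DA}, and $\varsigma=0$ gives the usual elastic force. All our results hold for both. We always assume
\begin{equation}\label{data}
0<\rho_*\le\rho_0\le\rho^*<\infty,\qquad \Div u_0=0,\qquad |d_0|=1 .
\end{equation}
This covers mixtures with arbitrary interfaces and an arbitrary ratio of densities.

\subsubsection*{Earlier work}
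The system is invariant under $(\rho,u,d)\mapsto(\rho,\ell u,d)(\ell^2t,\ell x)$, so the spaces $\BB^{N/p-1}_{p,r}$ are critical for $u_0$ and $\nabla d_0$. For constant density, C.~Wang \cite{W} obtained global solutions for data small in $BMO^{-1}\times BMO$.

Our starting point is the theorem of De Anna \cite{DA}, which extends work of Huang, Paicu and Zhang \cite{HPZ} on the inhomogeneous Navier--Stokes system. It gives a global solution when $1/\rho_0-1$ is small in $L^\infty$ and $(u_0,\nabla d_0)$ is small in $\BB^{N/p-1}_{p,r}$, with $1<p<N$ and $1<r<\infty$. In particular $\sqrt t\,\|u(t)\|_{L^\infty}$ is bounded by a multiple of the size of the data. Uniqueness is proved there for data with additional regularity.

In dimension three, Wu and Liang \cite{WL} obtained unique solutions for $r=1$ and nearly constant density, following Danchin and S.~Wang \cite{DW}. Chen and P.~Wang \cite{CW} constructed solutions for $\dot H^{1/2}$ data and density-dependent viscosity.

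For a constant director, large variations of a merely bounded density have been treated in $L^2$-based spaces, in dimensions two and three \cite{PZZ,Z,DW,HSWZ}. Hao, Shao, Wei, P.~Zhang and Z.~Zhang \cite{HSWZZ} reach $u_0\in\BB^{1/2}_{2,\infty}(\RR^3)$ and allow vacuum. The global results with rougher data in \cite{HSWZZ,HN} require a nearly constant density.

We ask for which $N$, and in which critical spaces, the smallness of $1/\rho_0-1$ can be removed from De Anna's theorem.

\begin{definition}
A solution on $(0,T)$ is a quadruple $(\rho,u,d,\nabla\Pi)$ with $\rho_*\le\rho\le\rho^*$ and $|d|=1$ that satisfies \eqref{EL} in the sense of distributions, with $(\rho,u,d)(t)\to(\rho_0,u_0,d_0)$ as distributions when $t\to0$.
\end{definition}

\subsubsection*{The functional framework}
Given $\sigma>1$ and $1<a\le N/\sigma$, we use the Morrey spaces $M_\theta$ with norms
\[
\|f\|_\theta=\sup_{x,\,r>0}r^\theta\Big(r^{-N}\int_{B(x,r)}|f|^{a\sigma/\theta}\Big)^{\theta/(a\sigma)}\quad(0<\theta\le a\sigma),\qquad \|f\|_0=\|f\|_{L^\infty}.
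\]
Thus $L^{N/\theta}\subset M_\theta$, with equality when $a=N/\sigma$. Given also $\alpha\in(0,1)$, we put
\[
\|(u,\nabla d,\nabla\Pi)\|_{\mathfrak Z_T}=\sup_{0<t<T}\Big(t^{\frac{1-\alpha}2}\|\nabla d\|_\alpha+t^{\frac{3-\sigma}2}\|(\partial_tu,\nabla^2u,\nabla\Pi)\|_\sigma\Big).
\]
The thresholds are
\[
\sigma_N=\frac N2-\frac{N-2}{2\sqrt2},\qquad p_N=\frac N{\sigma_N},\qquad q_N=\frac N{\max\{\sigma_N/2,\ \sigma_N-1\}} .
\]
Note that $\sigma_N<2$ exactly when $N\le8$, and $\sigma_N<3$ exactly when $N\le15$.

\begin{theorem}\label{T1}
Let $p,q\ge1$, and assume one of the following:
\begin{enumerate}
\item[(i)] $3\le N\le15$, $p\le p_N$, $q\le q_N$, and $\rho^*/\rho_*$ is arbitrary;
\item[(ii)] $N=2$, $p<2$, $q<4$, and $\rho^*/\rho_*$ is arbitrary;
\item[(iii)] $N\ge3$, $p<N$, $q<2N$, and $\rho^*/\rho_*$ is close enough to $1$.
\end{enumerate}
There are exponents $a,\sigma,\alpha$ and constants $c_0,C>0$, depending only on $N,p,q,\rho_*,\rho^*$, with the following property. If \eqref{data} holds and
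\[
\eta:=\|u_0\|_{\BB^{N/p-1}_{p,\infty}}+\|\nabla d_0\|_{\BB^{N/q-1}_{q,\infty}}\le c_0,
\]
then \eqref{EL} has a global solution such that
\begin{equation}\label{main}
\sup_{t>0}\Big(\sqrt t\,\|(u,\nabla d)\|_{L^\infty}+t\|\nabla(u,\nabla d)\|_{L^\infty}\Big)+\|(u,\nabla d,\nabla\Pi)\|_{\mathfrak Z_\infty}\le C\eta .
\end{equation}
\end{theorem}

\subsubsection*{Uniqueness}
No further assumption on the data is needed.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1} there is $\ee_0\ge Cc_0$ such that, for every $T>0$, the solution is the only one on $(0,T)$ with
\[
\sup_{0<t<T}\sqrt t\,\|(u,\nabla d)\|_{L^\infty}\le\ee_0,\qquad \|(u,\nabla d,\nabla\Pi)\|_{\mathfrak Z_T}<\infty .
\]
\end{theorem}

Cases (ii) and (iii) contain all the exponents of \cite{DA}. They add $r=\infty$, directors with $N\le q<2N$, and uniqueness at critical regularity.

\subsubsection*{Optimality}
None of the three restrictions in (i) can be relaxed.

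\begin{theorem}\label{T3}
Let $3\le N\le15$ and $\gamma_0>0$, and suppose that $p>p_N$ or $q>q_N$. There are a smooth density $\rho_0$, bounded above and below, and smooth data with $(u_0^n,\nabla d_0^n)$ compactly supported and
\[
0<\eta_n:=\|u_0^n\|_{\BB^{N/p-1}_{p,1}}+\|\nabla d^n_0\|_{\BB^{N/q-1}_{q,1}}\longrightarrow0,
\]
which generate global solutions with $\sup_{t>0}\sqrt t\,\|u^n(t)\|_{L^\infty}\ge\eta_n^{\gamma_0}$. These solutions have the uniqueness property of Theorem \ref{T2} for suitable $a,\sigma,\alpha$. One can take $d_0^n$ constant if $p>p_N$, and $u_0^n=0$ if $q>q_N$.
\end{theorem}

\begin{theorem}\label{T4}
Let $N\ge16$. There are a smooth density $\rho_0$, bounded above and below, and a divergence-free field $U\in C_c^\infty$ with the following property. For every $L>0$ there is $R\ge1$ such that, for all small $\ee>0$, every weak solution with constant director and $u_0=\ee R^{-1}U(\cdot/R)$ that obeys the energy inequality satisfies $\sup_{t>0}\sqrt t\,\|u(t)\|_{L^\infty}>L\ee$.
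\end{theorem}

Such weak solutions exist by \cite{Li}. Every scale-invariant norm of this $u_0$ equals $\ee\|U\|$, so \eqref{main} fails in every critical space that contains $U$.

\begin{remark}
We have $q_N>N$ exactly when $N\le8$; for example $q_3\approx5.23$. Hence a director gradient small in $L^{N,\infty}$ is admissible for all bounded densities when $N\le8$. For $9\le N\le15$, smallness of $\nabla d_0$ in $L^N$ does not give \eqref{main}, even when $u_0=0$.

Theorems \ref{T3} and \ref{T4} disprove the estimate; they do not assert blow-up. We do not treat vacuum, nor the cases $p\ge2$ or $q\ge4$ in the plane.
\end{remark}

The number $\sigma_N$ comes from the pressure. At large scales the resolvent problem for the Stokes system with density behaves like Darcy's law \cite{Ta}, with a complex symmetric permeability whose numerical range lies in a quarter plane. We estimate the pressure by the compactness method of Avellaneda and Lin \cite{AL}, combined with the angle condition of Cialdea and Maz'ya \cite{CM} and the Moser iteration that goes with it \cite{CD,DP}. The counterexamples rest on a singular solution in the spirit of \cite{MNP,Fr,Mo}, realized by disjoint periodic pipes like those of \cite{DS}. We also use Lagrangian coordinates as in \cite{DM}, and the duality estimate of \cite{HSWZ} for the difference of two densities.

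Section \ref{S2} contains the linear estimates of low order, and Section \ref{S3} those of higher order. Existence and uniqueness are proved in Sections \ref{S4} and \ref{S5}, and optimality in Section \ref{S6}. The appendices contain the resolvent estimate and the construction of the density used in Section \ref{S6}.

\section{Preliminaries}\label{S2}

For $0\le\theta'\le\theta$, whenever the norms are defined,
\begin{equation}\label{heat}
\|fg\|_{\theta+\theta'}\le\|f\|_\theta\|g\|_{\theta'},\qquad
\|\nabla^ke^{t\Delta}f\|_{\theta'}\lesssim t^{-\frac{k+\theta-\theta'}2}\|f\|_\theta .
\end{equation}
The second bound is direct for $\theta'=0$ and $\theta'=\theta$, and follows in between from H\"older's inequality. Let $W^k_\theta$ be the space of functions whose derivatives of order at most $k$ lie in $M_\theta$. Writing $f=e^\Delta f-\int_0^1\Delta e^{t\Delta}f\,dt$ gives $W^k_\theta\subset M_{\theta'}$ for $0\le\theta-\theta'<k\le2$. Writing $(1-\ell\Delta)^{-1}=\int_0^\infty e^{-s}e^{s\ell\Delta}ds$ gives
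\begin{equation}\label{neg}
\|(1-\ell\Delta)^{-1}\nabla^kg\|_\sigma\lesssim\ell^{-\frac{k+\theta}2}\|g\|_{\sigma+\theta}\qquad(\theta\ge0,\ k+\theta<2).
\end{equation}
Calder\'on--Zygmund operators, in particular the Leray projector $\PP$ and $\QQ=I-\PP$, are bounded on $M_\theta$ for $0<\theta<a\sigma$ \cite{CF}, and on $L^a$ with a Muckenhoupt $A_a$ weight. Composition with a volume-preserving bi-Lipschitz map is bounded on $M_\theta$, with norm at most a power of the Lipschitz constant.

For measurable $\rho$ with $\rho_*\le\rho\le\rho^*$, for $|\arg\lambda|\le3\pi/4$ and for $f\in L^2$, let $\Rl f\in H^2$ be the Lax--Milgram solution $u$ of
\begin{equation}\label{res}
\lambda\rho u-\Delta u+\nabla P=f,\qquad\Div u=0 .
\end{equation}
Then $|\lambda|\|u\|_{L^2}\lesssim\|f\|_{L^2}$. The next result is proved in Appendix \ref{AA}.

\begin{prop}\label{Pres}
Assume one of the following:
\begin{enumerate}
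\item[(A)] $N\ge3$, $a=2$ and $\sigma_*<\sigma\le N/2$, where $\sigma_*\in(1,\sigma_N)$ depends only on $N,\rho_*,\rho^*$;
\item[(B)] $a=N/\sigma$, and either $N=2$ with $\sigma>1$ close to $1$, or $1<\sigma\le N/2$ with $\rho^*/\rho_*$ close to $1$.
\end{enumerate}
There are $\delta>0$ and an $A_a$ weight $\omega$, with $M_\sigma\subset\Hh:=L^a(\omega)$, such that $\lambda\Rl$ extends to an operator bounded on $\Hh$ and on $M_\sigma$, uniformly in $\rho$ and in $|\arg\lambda|\le\pi/2+\delta$.
\end{prop}

Until the end of Section \ref{S5} we fix such $a\ge5/3$ and $\sigma$, together with exponents satisfying
\begin{equation}\label{exp}
\alpha+\tau=\sigma,\quad \alpha<1,\quad\alpha\le\tau\le2\alpha,\quad \kappa=\tfrac{\sigma-1}2,\quad 0<\beta<1-\alpha,\quad \tfrac{1+\alpha}2<\gamma<1 .
\end{equation}
This is possible exactly when $\sigma<3$. It implies $\tau<1+\alpha<2$, $\sigma+\tau\le a\sigma$, and
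\begin{equation}\label{emb}
W^2_\sigma\subset W^1_\tau\subset M_\alpha,\qquad W^2_\alpha\subset W^{1,\infty}.
\end{equation}
Identities are justified in $\Hh$, and their terms are then estimated in $M_\sigma$ by Minkowski's inequality.

For $f\in L^2$ let $\mathcal Pf$ be the projection of $f/\rho$ onto divergence-free fields, orthogonal in $L^2(\rho\,dx)$. Then $\mathcal P$ annihilates gradients, $f-\rho\mathcal Pf$ is a gradient, and $\Rl=(\lambda-\mathcal P\Delta)^{-1}\mathcal P$. As $\lambda\to+\infty$ we have $\lambda\Rl\to\mathcal P$ strongly in $L^2$, hence weakly in $\Hh$. So $\mathcal P$ is bounded on $\Hh$ and $M_\sigma$, and these identities extend by density. Therefore $\mathcal P\Delta$ is sectorial on the divergence-free fields of either space; its domain consists of the fields with two derivatives in that space. Set $S(t)=e^{t\mathcal P\Delta}\mathcal P$. For $w$ in the domain,
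\begin{equation}\label{Sid}
S(t)\Delta w=S'(t)(\rho w),\qquad S(t)(\rho w)\to w\ \text{ in }\Hh\text{ as }t\to0 .
\end{equation}

\begin{lemma}\label{LS}
$S(t)$ extends to $(1-\Delta)\Hh$, and for $j,k\in\{0,1\}$
\[
\|\nabla^k\partial_t^jS(t)f\|_\sigma\lesssim t^{-j-k/2}\|(1-t\Delta)^{-1}f\|_\sigma .
\]
The same bound holds in $\Hh$.
\end{lemma}
\begin{proof}
We have $\Rl f=v+\lambda\Rl((1-\rho)v)$ with $v=(\lambda-\Delta)^{-1}\PP f$. Thus $\|\Rl f\|\lesssim t\|(1-t\Delta)^{-1}f\|$ for $|\lambda|\ge1/t$ in the sector. Insert this in $S(t)=\frac1{2\pi i}\int e^{\lambda t}\Rl\,d\lambda$ to get the case $k=0$, for all $j\ge0$. The identity $\Delta S(t)f=\PP(\rho S'(t)f)$ gives the case $k=2$, and $k=1$ follows by interpolation.
\end{proof}

We now let the density move. Put
\[
[w]_\beta=\sup_{z\ne0}|z|^{-\beta}\|w(\cdot+z)-w\|_\sigma,\qquad
\|w\|_*=\sup_{0<t<T}t^{-\kappa}\big(\|w(t)\|_\sigma+t^{\beta/2}[w(t)]_\beta\big),
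\]
and note that $[w]_\beta\le2\|w\|_\sigma^{1-\beta}\|\nabla w\|_\sigma^\beta$. Consider the system
\begin{equation}\label{lin}
\rho(\partial_tw+b\cdot\nabla w)-\Delta w+\nabla\Pi=F,\quad \Div w=0,\qquad\text{where }\partial_t\rho+\Div(\rho b)=0 .
\end{equation}
We call $w$ \emph{strong} if $w,\partial_tw,\nabla^2w,\nabla\Pi$ are bounded in $M_\sigma$ on compact subintervals of $(0,T)$. From now on $\ee$ denotes a sufficiently small constant.

\begin{lemma}\label{Lweak}
Let $\rho_*\le\rho\le\rho^*$ and $\sqrt t\,\|b(t)\|_{L^\infty}\le\ee$. Let $w$ be a strong solution of \eqref{lin} with $\|w\|_*<\infty$. If
\begin{equation}\label{Fweak}
\|(1-\ell\Delta)^{-1}F(s)\|_\sigma\le Ks^{\kappa-1}(1+s/\ell)^{\frac{1+\alpha}2}\qquad(\ell>0,\ 0<s<T),
\end{equation}
then $\|w\|_*\lesssim K$.
\end{lemma}
\begin{proof}
Fix $t$, let $S$ be associated with $\rho(t)$, and write $\ell=t-s$. We have $\rho(t)-\rho(s)=\Div Y$, where $Y=-\int_s^t\rho b$ satisfies $|Y|\lesssim m:=\ee\ell/\sqrt t$. Let $w_m$ be a mollification of $w(s)$ at scale $m$. Then
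\[
g(s):=(\rho(t)-\rho(s))w(s)=(\Div Y)(w-w_m)+\Div(Y\otimes w_m)-Y\cdot\nabla w_m,
\]
so that
\begin{equation}\label{comm}
\|(1-\ell\Delta)^{-1}g(s)\|_\sigma\lesssim m^\beta[w]_\beta+\ell^{-1/2}m\|w\|_\sigma
\lesssim\ee^\beta s^\kappa\Big(\frac{\ell^\beta}{(ts)^{\beta/2}}+\sqrt{\ell/t}\Big)\|w\|_* .
\end{equation}
Differentiate $s\mapsto S(t-s)(\rho(s)w(s))$ and use \eqref{Sid}. This function tends to $0$ as $s\to0$. By \eqref{Sid} and \eqref{comm} it tends to $w(t)$ as $s\to t$. Hence
\[
w(t)=\int_0^tS(t-s)\big[F-\Div(\rho b\otimes w)\big](s)\,ds+\int_0^tS'(t-s)g(s)\,ds .
\]
By \eqref{neg}, the term $\Div(\rho b\otimes w)$ satisfies \eqref{Fweak} with constant $C\ee\|w\|_*$. Lemma \ref{LS} now bounds $\|w(t)\|_\sigma+t^{\beta/2}[w(t)]_\beta$ by a multiple of
\[
\int_0^t\Big(\frac t\ell\Big)^{\frac\beta2}\Big[(K+\ee\|w\|_*)s^{\kappa-1}\Big(\frac t\ell\Big)^{\frac{1+\alpha}2}+\ee^\beta\|w\|_*\frac{s^\kappa}\ell\Big(\frac{\ell^\beta}{(ts)^{\beta/2}}+\sqrt{\ell/t}\Big)\Big]ds .
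\]
Since $\kappa>0$ and $\alpha+\beta<1$, this is at most $Ct^\kappa(K+\ee^\beta\|w\|_*)$. We absorb the last term.
\end{proof}

\section{Lagrangian coordinates}\label{S3}

Let $I=[1,4]$. If $E$ is a space of functions on $I\times\RR^N$, we put
\[
\|f\|_{k;E}=\sup_{T>0}\|T^{k/2}f(T\,\cdot,\sqrt T\,\cdot)\|_E .
\]
For instance, a bound for $\|f\|_{k;L^\infty M_\theta}$ means $\|f(t)\|_\theta\lesssim t^{(\theta-k)/2}$. We need three norms:
\[
\|\cdot\|_\X=\|\cdot\|_{1;L^\infty W^2_\alpha\cap C^\gamma M_\alpha},\quad
\|\cdot\|_\Y=\|\cdot\|_{2;L^\infty(W^1_\tau\cap L^\infty)\cap C^\gamma M_\tau},\quad
\|\cdot\|_\F=\|\cdot\|_{3;L^\infty(W^1_\sigma\cap W^1_\tau)\cap C^\gamma M_\sigma}.
\]
Let $\Bb_\theta=\BB^{\theta-1}_{N/\theta,\infty}$, so that $\Bb_\theta\subset\Bb_{\theta'}$ for $\theta'\le\theta$. By \eqref{heat}, \eqref{emb} and the heat characterization of Besov spaces \cite{BCD},
\begin{equation}\label{prod}
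\|fg\|_\F\lesssim\|f\|_\X\|g\|_\Y,\quad
\|e^{t\Delta}f\|_\X\lesssim\|f\|_{\Bb_\alpha},\quad
\|\nabla e^{t\Delta}f\|_\Y\lesssim\|f\|_{\Bb_\tau},\quad
\|\Delta e^{t\Delta}f\|_\F\lesssim\|f\|_{\Bb_\sigma}.
\end{equation}

In this section $b$ is divergence free and $\|b\|_\X+\|\nabla b\|_\Y\le\ee$. In particular $\sqrt t\,\|b\|_{L^\infty}+t\|\nabla b\|_{L^\infty}\lesssim\ee$. Transport $\rho_0$ by $b$ from time $t_0$ and take a weak-$*$ limit as $t_0\to0$. This gives a solution $\rho$ of the continuity equation with datum $\rho_0$. It takes values in $[\rho_*,\rho^*]$ and is constant along the flow for $t>0$. We write $\dot w=\partial_tw+b\cdot\nabla w$.

Let $X(t,y)$, $t\in I$, be the flow of $b$ with $X(1,y)=y$, and let $A=(D_yX)^{-1}$. Integrating $\nabla f$ along trajectories gives
\begin{equation}\label{comp}
\|f\circ X\|_{C^\gamma(I;M_\theta)}\lesssim\|f\|_{C^\gamma(I;M_\theta)}+\|\nabla f\|_{L^\infty(I;M_\theta)} .
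\end{equation}
We have $\partial_tA=-A\,(Db\circ X)$. Applying Gronwall's lemma to this equation and to its gradient, and then using \eqref{comp}, we get
\begin{equation}\label{Aest}
\|A-\mathrm{Id}\|_{\mathrm{Lip}(I;L^\infty)}+\|\nabla A\|_{\mathrm{Lip}(I;M_\alpha)}+\|\partial_tA\|_{C^\gamma(I;M_\tau)}\lesssim\ee .
\end{equation}

\begin{lemma}\label{Lloc}
If $F\circ X\in C^\gamma(I;M_\sigma)$ and $F(1)=0$, then \eqref{lin} has a solution on $I$ with $w(1)=0$ and
\[
\|(w,\dot w,\nabla^2w,\nabla\Pi)\|_{L^\infty(I;M_\sigma)}+\|\dot w\|_{L^\infty(I;W^1_\tau)}\lesssim\|F\circ X\|_{C^\gamma(I;M_\sigma)} .
\]
\end{lemma}
\begin{proof}
For $v=w\circ X$ and $Q=\Pi\circ X$ the system reads
\begin{equation}\label{lag}
\rho(1)v_t-\Delta v+\nabla Q=F\circ X+f,\qquad\Div v=\Div R,
\end{equation}
where
\[
f=\Div((AA^T-\mathrm{Id})\nabla v)+(\mathrm{Id}-A^T)\nabla Q,\qquad R=(\mathrm{Id}-A)v .
\]
The Piola identity gives $\Div R=\operatorname{tr}(Dv\,(\mathrm{Id}-A))$. Let $\mathcal E$ be the space of pairs $(v,\nabla Q)$ with $v\in C^{1+\gamma}M_\sigma\cap C^\gamma W^2_\sigma$, $\nabla Q\in C^\gamma M_\sigma$, and $v=v_t=\nabla Q=0$ at $t=1$. By \eqref{Aest} and \eqref{emb},
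\[
\|(f,R_t,\nabla\Div R)\|_{C^\gamma M_\sigma}\lesssim\ee\|(v,\nabla Q)\|_{\mathcal E}.
\]
Indeed, the products $\nabla A\,\nabla v$ and $\partial_tA\,v$ are of type $M_\alpha\cdot M_\tau$, and all the others are of type $L^\infty\cdot M_\sigma$.

We use maximal H\"older regularity \cite[Theorem 4.3.1]{Lu}: if $\mathcal A$ is sectorial, $g\in C^\gamma$ and $g(1)=0$, then the solution of $z'=\mathcal Az+g$, $z(1)=0$, satisfies $\|(z',\mathcal Az)\|_{C^\gamma}\lesssim\|g\|_{C^\gamma}$. The domain need not be dense. For given $f$ and $R$, apply this to $z=v-\QQ R$ and $\mathcal A=\mathcal P\Delta$. It bounds the solution of \eqref{lag} in $\mathcal E$ by $\|(F\circ X,f,R_t,\nabla\Div R)\|_{C^\gamma M_\sigma}$. A Neumann series then solves \eqref{lag} in $\mathcal E$.

It remains to bound $v_t$ in $W^1_\tau$. Let $v^h$ be a one-sided difference quotient in time with step $h\le1$, and put $g=v^h-v^{h/2}$. Then $\|g\|_\sigma+h\|\nabla^2g\|_\sigma\lesssim h^\gamma\|(v,\nabla Q)\|_{\mathcal E}$. Writing $g=e^{h\Delta}g-\int_0^he^{s\Delta}\Delta g\,ds$ and using \eqref{heat}, we find
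\[
\|g\|_{W^1_\tau}\lesssim h^{\gamma-(1+\alpha)/2}\|(v,\nabla Q)\|_{\mathcal E}.
\]
Sum over $h=2^{-j}$, and return to Eulerian coordinates by \eqref{Aest}.
\end{proof}

\begin{prop}\label{Plin}
Let $F=F_1+\rho F_2$ with $\|F_1\|_\F+\|F_2\|_\F\le K$. Then \eqref{lin} has a global strong solution with
\[
\|w\|_*+\|w\|_\X+\|\nabla w\|_\Y+\|(\partial_tw,\nabla^2w,\nabla\Pi)\|_{3;L^\infty M_\sigma}+\|\dot w\|_{3;L^\infty W^1_\tau}\lesssim K .
\]
\end{prop}
\begin{proof}
Let $\chi$ be smooth, with $\chi=0$ for $t\le1$ and $\chi=1$ for $t\ge2$. Replace $F$ by $\chi(t/t_0)F$. It suffices to prove bounds independent of $t_0$ and then take a weak limit. We start with $w=0$ on $(0,t_0]$.

Suppose that $w$ is known on $(0,2T]$, and rescale so that $T=1$. Lemma \ref{Lloc} gives a solution $w'$ on $I$ with force $\chi F+\chi'\rho w$. Then $(1-\chi)w+w'$ solves \eqref{lin} on $(0,4]$. By Lemma \ref{Lweak} it extends $w$, and $\|w\|_*\lesssim K$.

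Let $m(T)$ be the supremum of the rescaled $\|\dot w\|_\sigma$ on $[T,2T]$. By \eqref{comp} and interpolation in time,
\[
m(2T)\lesssim K+\|w\circ X\|_{C^\gamma([1,2];M_\sigma)}\lesssim K+K^{1-\gamma}m(T)^\gamma .
\]
Thus $m(2T)\le CK+\frac12m(T)$, and $m\lesssim K$ by induction. All the norms in Lemma \ref{Lloc} are therefore $O(K)$ on each rescaled interval.

Next, $\Delta w=\PP(\rho\dot w-F)$, and $\dot w,F\in W^1_\tau\subset M_\alpha$. Hence $w$ is bounded in $W^2_\alpha\cap W^2_\sigma$, and so in $W^2_\tau$. Finally $\partial_tw=\dot w-b\cdot\nabla w$ is bounded in $M_\sigma\cap W^1_\tau$, which gives the H\"older norms in time.
\end{proof}

\section{Existence of a global solution}\label{S4}

Set
\[
\eta_1=\|\nabla d_0\|_{\Bb_\alpha},\qquad \eta_2=\|\nabla d_0\|_{\Bb_\tau},\qquad\eta_0=\|u_0\|_{\Bb_\sigma}+\eta_1\eta_2 ,
\]
so that $\eta_1\lesssim\eta_2$. Write $u_L=e^{t\Delta}u_0$, $d_L=e^{t\Delta}d_0$ and $\D G(t)=\int_0^te^{(t-s)\Delta}G(s)\,ds$. For a given divergence-free drift $b$ we solve
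\begin{equation}\label{scheme}
\begin{gathered}
\partial_t\rho+\Div(\rho b)=0,\qquad \partial_td+b\cdot\nabla d-\Delta d=|\nabla d|^2d,\\
\rho(\partial_tu+b\cdot\nabla u)-\Delta u+\nabla\Pi=-\rho^\varsigma\T[d],\qquad\Div u=0,
\end{gathered}
\end{equation}
with data $(\rho_0,u_0,d_0)$.

\begin{lemma}\label{Ldir}
If $\ee':=\|b\|_\X+\eta_1$ is small, the director equation has a solution with $|d|=1$ and
\[
\|\nabla d\|_\X\lesssim\eta_1,\qquad\|\nabla^2d\|_\Y\lesssim\eta_2,\qquad\|\T[d]-\T[d_L]\|_\F\lesssim\ee'\eta_1\eta_2 .
\]
\end{lemma}
\begin{proof}
For $0<\theta<2$ we have
\[
\|\D G\|_{0;L^\infty W^3_\theta\cap C^\gamma W^2_\theta}\lesssim\|G\|_{2;L^\infty W^2_\theta},
\]
and the left side controls $\|\D G\|_{L^\infty_{t,x}}$. To see this for $t\in I$, split the integral at $s=1/2$. On $(0,1/2)$, the bound $\|G(s)\|_\theta\lesssim s^{\theta/2-1}$ is integrable, and all derivatives fall on the kernel. On $(1/2,t)$, put two derivatives on $G$ and use \eqref{heat}.

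By \eqref{emb}, the product of two elements of $W^2_\alpha$ lies in $W^2_\theta$ for $\alpha\le\theta\le2\alpha$. Let $G(d)=|\nabla d|^2d-b\cdot\nabla d$. On the set where $\|d\|_{L^\infty}\le2$ and $\|\nabla d\|_\X\le C\eta_1$, we get
\[
\|G(d)\|_{2;L^\infty W^2_\theta}\lesssim\ee'\eta_1\qquad(\theta=\alpha,\tau).
\]
On that set $G$ is also $C\ee'$-Lipschitz for the norm $\|d\|_{L^\infty}+\|\nabla d\|_\X$. So $d\mapsto d_L+\D G(d)$ has a fixed point, and
\[
\|\nabla(d-d_L)\|_\X+\|\nabla^2(d-d_L)\|_\Y\lesssim\ee'\eta_1 .
\]
The three estimates follow from \eqref{prod}.

Finally $\|d(t)-d_0\|_\alpha\lesssim t^{\alpha/2}$. Thus $\psi=|d|^2-1$ has $J:=\sup_tt^{-\alpha/2}\|\psi(t)\|_\alpha<\infty$, and $\psi=\D(2|\nabla d|^2\psi-\Div(b\psi))$. This gives $J\le C\ee'J$, so $\psi=0$.
\end{proof}

\begin{prop}\label{Pex}
If $\eta_2<\infty$ and $\eta_0+\eta_1$ is small enough, then \eqref{EL} has a global solution with
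\[
\|u\|_\X+\|\nabla u\|_\Y+\|u-u_L\|_*+\|(\partial_tu,\nabla^2u,\nabla\Pi)\|_{3;L^\infty M_\sigma}\lesssim\eta_0 .
\]
Its director satisfies the estimates of Lemma \ref{Ldir} with $\ee'\lesssim\eta_0+\eta_1$. The solution has the uniqueness property of Theorem \ref{T2}.
\end{prop}
\begin{proof}
Let $\mathcal K$ be the set of divergence-free $b$ with $\|b\|_\X+\|\nabla b\|_\Y+\|b-u_L\|_*\le C_1\eta_0$. By weak lower semicontinuity of the norms, $\mathcal K$ is complete for the distance $\|b_1-b_2\|_*$.

For $b\in\mathcal K$, take $\rho$ from Section \ref{S3} and $d$ from Lemma \ref{Ldir}. Then $w=u-u_L$ must solve \eqref{lin} with
\[
F=\Delta u_L-\rho(\Delta u_L+b\cdot\nabla u_L)-\rho^\varsigma\T[d].
\]
By \eqref{prod}, Proposition \ref{Plin} applies with $K\lesssim\eta_0$, uniformly as long as $C_1\eta_0$ is small. It gives $u$ with the stated bounds, and $u\in\mathcal K$ if $C_1$ is large. It also gives
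\begin{equation}\label{acc}
\|\partial_tu+b\cdot\nabla u\|_{3;L^\infty W^1_\tau}+\|\T[d]\|_{3;L^\infty W^1_\tau}\lesssim\eta_0 .
\end{equation}
Proposition \ref{Pstab} below shows that $b\mapsto u$ is a contraction, and yields uniqueness. The fixed point solves \eqref{EL}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
In case (i), use Proposition \ref{Pres}(A) with $\sigma_*<\sigma<\sigma_N<3$. In cases (ii) and (iii), use (B) with $\sigma$ close to $1$. In every case we can arrange that $N/p\ge\sigma$ and $N/q>\max\{\sigma/2,\sigma-1\}$. Then $\tau=\min\{N/q,2\sigma/3\}$ and $\alpha=\sigma-\tau$ satisfy \eqref{exp}. The Besov embeddings give $\eta_0+\eta_1+\eta_2\lesssim\eta$, so Proposition \ref{Pex} applies.
\end{proof}

\section{Uniqueness}\label{S5}

\begin{prop}\label{Pstab}
Let $(\rho_2,u_2,d_2)$ be constructed as above from $b_2\in\mathcal K$, with $C_1\eta_0+\eta_1\le\ee$. Let $(\rho_1,u_1,d_1)$ solve \eqref{scheme} on $(0,T)$ with drift $b_1$ and the same data. Assume that $\rho_*\le\rho_1\le\rho^*$, $|d_1|=1$, and
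\[
\sqrt t\,\|(b_1,\nabla d_1)\|_{L^\infty}\le C\ee,\qquad\|(u_1,\nabla d_1,\nabla\Pi_1)\|_{\mathfrak Z_T}<\infty,\qquad D:=\|b_1-b_2\|_*<\infty .
\]
Then $\|u_1-u_2\|_*\lesssim\ee D$. If $D=0$, then also $\rho_1=\rho_2$ and $d_1=d_2$.
\end{prop}

The finiteness of the $\mathfrak Z_T$ norm gives $\|u_1-u_L\|_\sigma\lesssim t^\kappa$ by integration in time, and then $\|u_1-u_L\|_*<\infty$ by interpolation. Taking $b_i=u_i$ therefore proves the uniqueness claimed in Proposition \ref{Pex}.

\begin{proof}
We denote differences by $\delta\rho=\rho_1-\rho_2$, and so on.

\emph{The density.} Let $X_s$ be the flow of $b_2$ from time $s$ to time $t$. Both $X_s$ and its inverse have Lipschitz constant at most $(t/s)^{C\ee}$. For $\varphi\in C_c^\infty$,
\[
\frac d{ds}\int\delta\rho(s)\,\varphi\circ X_s=\int\rho_1\delta b\cdot\nabla(\varphi\circ X_s).
\]
Moreover $\delta\rho(s)$ is the divergence of a field of size $O(\sqrt s)$, so $\int\delta\rho(s)\,\varphi\circ X_s=O(s^{1/2-C\ee})$ as $s\to0$. Hence
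\begin{equation}\label{drho}
\delta\rho(t)=\Div Y(t),\qquad Y(t)=-\int_0^t(DX_s\,\rho_1\delta b)\circ X_s^{-1}ds,\qquad\|Y(t)\|_\sigma\lesssim Dt^{1+\kappa}.
\end{equation}

\emph{The director.} The function $e=d_1-d_2$ equals $\D G$, where
\[
G=-\delta b\cdot\nabla d_2-(b_2+\delta b)\cdot\nabla e+\big((2\nabla d_2+\nabla e):\nabla e\big)d_1+|\nabla d_2|^2e .
\]
Freezing the coefficients $b_1$, $\nabla(d_1+d_2)$ and $d_1$, we read this as $e=e_0+\mathcal Le$, with $e_0=-\D(\delta b\cdot\nabla d_2)$ and $\mathcal L$ linear. By \eqref{heat}, $\mathcal L$ has norm $O(\ee)$ for each of the norms
\[
|e|_\theta=\sup_tt^{-\theta/2}\big(\|e\|_\theta+\sqrt t\,\|\nabla e\|_\theta\big),\qquad\theta=\alpha,\sigma .
\]
Duhamel's formula for $d_1$ and $d_2$ gives $|e|_\alpha<\infty$, so $e=\sum_n\mathcal L^ne_0$. Since $|e_0|_\sigma\lesssim\ee D$, we obtain $|e|_\sigma\lesssim\ee D$.

It follows that $\|G\|_\sigma\lesssim\ee Dt^{\kappa-1/2}$, and then that $\|\nabla e\|_*\lesssim\ee D$. In $G$, all factors other than $\delta b$, $e$ and $\nabla e$ have scale-invariant Lipschitz bounds, and $\sqrt t\,\|(\delta b,\nabla e)\|_{L^\infty}\lesssim\ee$. Therefore $[G]_\beta\lesssim\ee Dt^{\kappa-(1+\beta)/2}$. As $\|\nabla^2e^{\ell\Delta}G\|_\sigma\lesssim\ell^{\beta/2-1}[G]_\beta$, we get $\|\nabla^2e\|_\sigma\lesssim\ee Dt^{\kappa-1/2}$. Consequently
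\[
\|\T[d_1]-\T[d_2]\|_\sigma\lesssim\ee t^{-1/2}\|\nabla^2e\|_\sigma+\ee t^{-1}\|\nabla e\|_\sigma\lesssim\ee Dt^{\kappa-1}.
\]

\emph{The velocity.} The field $\delta u$ is a strong solution of \eqref{lin} for $(\rho_1,b_1)$, with
\[
F=-\rho_1\delta b\cdot\nabla u_2-\rho_1^\varsigma(\T[d_1]-\T[d_2])-\delta\rho\,g,\qquad g=\partial_tu_2+b_2\cdot\nabla u_2+\varsigma\T[d_2].
\]
The first two terms are $O(\ee Dt^{\kappa-1})$ in $M_\sigma$. For the third, write $\delta\rho\,g=\Div(Y\otimes g)-Y\cdot\nabla g$. By \eqref{acc}, \eqref{emb} and \eqref{drho},
\[
\|Y\otimes g\|_{\sigma+\alpha}\lesssim\ee Dt^{\kappa-1+\frac{1+\alpha}2},\qquad\|Y\cdot\nabla g\|_{\sigma+\tau}\lesssim\ee Dt^{\kappa-1+\frac\tau2}.
\]
By \eqref{neg}, $F$ satisfies \eqref{Fweak} with $K\lesssim\ee D$. Lemma \ref{Lweak} concludes the proof.
\end{proof}

\section{Optimality}\label{S6}

In this section $N\ge3$, $a=2$ and $\sigma=\sigma_N$. Proposition \ref{Pres}(A) applies to this choice for any density bounds. Let $\TT^N=\RR^N/2\pi\ZZ^N$. Dot products of complex vectors are bilinear. The following is proved in Appendix \ref{AB}.

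\begin{prop}\label{Pamp}
For every small $\delta>0$ there exist:
\begin{itemize}
\item $\lambda,\nu\in\mathbb C$ with $\re\lambda>0$ and $s:=N-1+\re\nu\in(\sigma-\delta,\sigma)$;
\item smooth functions $\varrho(z,y)>0$ and $\Phi(z,y)\in\mathbb C^N$ on $(\RR^N\setminus0)\times\TT^N$, homogeneous in $z$ of degrees $0$ and $\nu-1$;
\item a smooth Lipschitz density $\rho_0$, bounded above and below, equal to $\varrho(x,x)$ for $|x|\ge2$;
\item a smooth divergence-free field $\phi$ and a smooth function $Q$,
\end{itemize}
such that, with $E=\lambda\rho_0\phi-\Delta\phi+\nabla Q$, the following hold.
\begin{enumerate}
\item[(a)] $|\phi|+|\nabla\phi|+|\nabla^2\phi|+|\nabla Q|\lesssim\langle x\rangle^{s-N}$ and $|E|\lesssim\langle x\rangle^{s-N-1}$. Also $|\phi(x)-\Phi(x,x)|\lesssim|x|^{s-N-1}$ for $|x|\ge2$.
\item[(b)] The mean $V(z)$ of $\Phi(z,\cdot)$ is divergence free and not identically zero.
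\item[(c)] For some $z_0$ and some $m\in\ZZ^N\setminus0$, the $m$-th Fourier coefficients of $\Phi(z_0,\cdot)$ and of $(\varrho\Phi)(z_0,\cdot)$ are not multiples of $m$.
\end{enumerate}
\end{prop}

Below, implicit constants may depend on $\delta$ but not on $R$. Summing over dyadic shells and using $s<\sigma$, we obtain
\begin{equation}\label{pair}
\int|v|\langle x\rangle^{s-N}\lesssim\|v\|_\sigma,\qquad\int|v||E|\lesssim\|v\|_{L^\infty}^{1/\sigma}\|v\|_\sigma^{1-1/\sigma}.
\end{equation}
Let $f\in C_c^\infty(\RR^N\setminus0)$, $j\in\{0,1\}$ and $k\in\RR^N$. By (a) and the Riemann--Lebesgue lemma,
\begin{equation}\label{avg}
\lim_{R\to\infty}R^{1-N-\nu}\int f(x/R)e^{-ik\cdot x}\rho_0^j\phi\,dx=\int f(z)\,\widehat{\varrho^j\Phi}(z,k)\,dz,
\end{equation}
where the Fourier coefficient is taken to be zero if $k\notin\ZZ^N$. Note that $|R^{N+\nu-1}|=R^s$.

\begin{proof}[Proof of Theorem \ref{T3}]
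Let $R\to\infty$ and $\ee=R^{-5\delta}$. We take $d_0=(\psi_0,0,\dots,0,\sqrt{1-\psi_0^2})$ with $\psi_0\in C_c^\infty$, and write $\psi=e^{t\Delta}\psi_0$. Put $\|\cdot\|_{(\theta)}=\|\cdot\|_{\BB^\theta_{N/\theta,1}}$. We will choose $\alpha,\tau$ as in \eqref{exp}, and data such that
\begin{equation}\label{size}
\|u_0\|_{\Bb_\sigma}+\|u_0\|_\sigma+\|\psi_0\|_{(\alpha)}\|\psi_0\|_{(\tau)}\lesssim\ee,\qquad\|\psi_0\|_{(\alpha)}\lesssim\ee^{1/2}.
\end{equation}

\emph{Step 1: reduction to a linear quantity.} We have $\|\psi_0\|_{L^\infty}\lesssim\ee^{1/2}$. Expanding the square root and using $\|fg\|_{(\theta)}\lesssim\|f\|_{L^\infty}\|g\|_{(\theta)}+\|g\|_{L^\infty}\|f\|_{(\theta)}$ gives $\|\sqrt{1-\psi_0^2}-1\|_{(\theta)}\lesssim\ee^{1/2}\|\psi_0\|_{(\theta)}$. So Proposition \ref{Pex} yields a global solution, and
\[
\|u\|_{L^\infty}\lesssim\ee t^{-1/2},\qquad\|u\|_\sigma\lesssim\ee(1+t^\kappa),\qquad\|\T[\psi]\|_\F\lesssim\ee,\qquad\|\T[d]-\T[\psi]\|_\F\lesssim\ee^{3/2}.
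\]
Since $\rho_0$ is Lipschitz, we also have $\|\rho(t)-\rho_0\|_{L^\infty}\lesssim\ee\sqrt t$.

Test the momentum equation with $e^{-\lambda t}\phi$. A spatial cutoff at radius $r$ produces errors $O(r^{s-\sigma})$, including those from the two pressures, so this is legitimate. By \eqref{pair},
\[
\iint e^{-\lambda t}u\cdot E=\mathcal J+O(\ee^{3/2}),\qquad\mathcal J:=\int\rho_0u_0\cdot\phi-\iint e^{-\lambda t}\rho_0^\varsigma\,\T[\psi]\cdot\phi .
\]
Let $\mathcal N=\sup_t\sqrt t\,\|u\|_{L^\infty}$. By \eqref{pair} again, the left side is $O(\mathcal N^{1/\sigma}\ee^{1-1/\sigma})$. We will arrange that
\begin{equation}\label{goal}
|\mathcal J|\gtrsim\ee R^{-2\delta},\qquad\|u_0\|_{\BB^{N/p-1}_{p,1}}+\|\nabla d_0\|_{\BB^{N/q-1}_{q,1}}\lesssim R^{-c},
\end{equation}
with $c>0$ independent of $\delta$. Since $\sigma<3$, this gives $\mathcal N\gtrsim\ee R^{-2\delta\sigma}\ge R^{-11\delta}$. The theorem follows by taking $11\delta<c\gamma_0$.

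Fix a bump function $f\ge0$ supported near $z_0$. By (c), we may assume that for $f$ and for $f^2$, and for $j=0,1$, the limit \eqref{avg} with $k=m$ is not a multiple of $m$. Write $f_R=f(\cdot/R)$. Interpolation between $L^{N/\theta}$ and $W^{3,N/\theta}$ gives $\|f_Re^{ik\cdot x}\|_{(\theta)}\lesssim R^\theta$ for $0<\theta<3$. In each case below, the normalized limit of $\mathcal J$ has the form $c_-e^{-i\varphi}+c_+e^{i\varphi}$, where $\varphi$ is a free phase. So it is enough to show that $c_-\ne0$.

\emph{Step 2: $p>p_N$.} Take $\psi_0=0$ and
\[
u_0=\ee R^{-\sigma}\Div\big(f_R\cos(m\cdot x+\varphi)\,\Omega\big),
\]
with $\Omega$ a constant antisymmetric matrix. Then \eqref{size} holds, and the norm in \eqref{goal} is $O(R^{N/p-\sigma})$. The leading term of $u_0$ is $-\ee R^{-\sigma}f_R\sin(m\cdot x+\varphi)\,\Omega m$, and $\Omega m$ is an arbitrary real vector orthogonal to $m$. By \eqref{avg} we can choose $\Omega$ and $\varphi$ so that $|\mathcal J|\gtrsim\ee R^{s-\sigma}$.

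\emph{Step 3: $q>q_N$ and $N\le8$.} Here $N/q<\sigma/2<1$. Take $\alpha=\tau=\sigma/2$, $u_0=0$ and
\[
\psi_0=\ee^{1/2}R^{-\sigma/2}f_R\big(\cos(k\cdot x)+\cos(l\cdot x+\varphi)\big),\qquad k+l=m,\quad 2k\notin\ZZ^N .
\]
Then \eqref{size} holds, and the norm in \eqref{goal} is $O(R^{N/q-\sigma/2})$. By Duhamel's formula,
\[
\|e^{t\Delta}(f_Re^{ik\cdot x})-e^{-|k|^2t}f_Re^{ik\cdot x}\|_{W^{2,N/\theta}}\lesssim tR^{\theta-1}.
\]
So, up to an error $O((1+t)^2\ee/R)$ in $L^{N/\sigma}$, the force $\T[\psi]$ is $\ee R^{-\sigma}f_R^2$ times a trigonometric polynomial with frequencies $\pm2k$, $\pm2l$, $\pm(k-l)$ and $\pm m$. Only the last pair lies in $\ZZ^N$, and its contribution is
\[
\tfrac12e^{-(|k|^2+|l|^2)t}\sin(m\cdot x+\varphi)\,\Gamma(k),\qquad\Gamma(k)=|m|^2k+(k\cdot m)m-2(k\cdot m)k .
\]
The linear part of $\Gamma$ is invertible. Hence the product of $\Gamma(k)$ with a fixed nonzero complex vector does not vanish for generic $k$. The time integral does not vanish either, and \eqref{avg} gives $|\mathcal J|\gtrsim\ee R^{s-\sigma}$.

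\emph{Step 4: $q>q_N$ and $9\le N\le15$.} Decreasing $q$ strengthens the norm, so we may assume that $\theta:=N/q\in(1,\sigma-1)$. Take $\alpha=1-\delta$, $\tau=\sigma-1+\delta$, $u_0=0$ and
\[
\psi_0=\ee_1\big(g(x/R)+R^{-\theta}f_R\cos(m\cdot x+\varphi)\big),\qquad\ee_1^2=\ee R^{\theta-\tau},
\]
where $g\in C_c^\infty$ equals $k\cdot z$ near the support of $f$. Then $\|\psi_0\|_{(\alpha)}+\|\psi_0\|_{(\theta)}\lesssim\ee_1$ and $\|\psi_0\|_{(\tau)}\lesssim\ee_1R^{\tau-\theta}$. So \eqref{size} holds, and the norm in \eqref{goal} is $O(R^{-(\sigma-1-\theta)/2})$. The interaction of the two parts of $\psi$ gives the main term of $\T[\psi]$, namely
\[
-\ee_1^2R^{-1-\theta}f_R\,e^{-|m|^2t}\cos(m\cdot x+\varphi)\big(|m|^2k+(k\cdot m)m\big).
\]
In $L^{N/\sigma}$ the remainder is bounded by
\[
C(1+t)^2\ee_1^2\big(R^{\sigma-2-\theta}+R^{\sigma-3}+R^{\sigma-2\theta}\big).
\]
These three terms come from the rest of the interaction and from the two self-interactions. Since $1<\theta<2$, each power is $o(R^{s-1-\theta})$ when $\delta$ is small. For suitable $k$ and $\varphi$, \eqref{avg} gives $|\mathcal J|\gtrsim\ee_1^2R^{s-1-\theta}\ge\ee R^{-2\delta}$.
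\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Now $\sigma>3$. Choose $\delta<(\sigma-3)/\sigma$ so small that $s\notin\ZZ$; this is possible because $\sigma$ is irrational.

There is a real divergence-free $U\in C_c^\infty(\RR^N\setminus0)$ with $\int\Delta U\cdot V\ne0$. Otherwise $\Delta V$ would be both curl free and divergence free, so $\Delta^2V=0$ away from the origin. A homogeneous harmonic function of non-integer degree vanishes. Applying this twice gives $V=0$, contrary to (b).

Let $U_R=R^{-1}U(\cdot/R)$. Suppose that $\sqrt t\,\|u^\ee\|_{L^\infty}\le L\ee$ along a sequence $\ee\to0$. The fields $u^\ee/\ee$ are bounded in $L^\infty L^2\cap L^2\dot H^1$, so a subsequence has a weak limit $v$, with $\sqrt t\,\|v\|_{L^\infty}\le L$. Also $\rho^\ee-\rho_0$ is the divergence of a field of size $O(L\ee\sqrt t)$, whence $\rho^\ee u^\ee/\ee\to\rho_0v$ as distributions. Thus $v$ solves the linear Stokes system with density $\rho_0$ and datum $U_R$.

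Its Laplace transform $\hat v$ satisfies $y:=\lambda\hat v-U_R=\Rl\Delta U_R$. We have $\|y\|_{L^\infty}\lesssim L+1$, and $\|y\|_\sigma\lesssim R^{\sigma-3}$ by Proposition \ref{Pres}. Pair the equation for $y$ with $\phi\in H^2$. For large $R$, \eqref{avg} and \eqref{pair} give
\[
R^{s-3}\lesssim\Big|\int\Delta U_R\cdot\phi\Big|=\Big|\int y\cdot E\Big|\lesssim(L+1)^{1/\sigma}R^{(\sigma-3)(1-1/\sigma)} .
\]
By the choice of $\delta$, this is false when $R$ is large in terms of $L$.
\end{proof}

\appendix
\section{Resolvent estimates}\label{AA}

\begin{lemma}\label{Ldecay}
Let $N\ge3$. There are $\mu_1\in(\frac{N-2}{\sqrt2},N-2)$ and $\delta,C>0$, depending only on $N,\rho_*,\rho^*$, with the following property. If $|\arg\lambda|\le\pi/2+\delta$ and $u\in H^2(B_R)$ solves \eqref{res} with $f=0$ in $B_R$, then
\begin{equation}\label{decay}
\int_{B_r}|u|^2\le C(r/R)^{\mu_1}\int_{B_R}|u|^2\qquad(0<r\le R).
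\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: reduction.} By scaling we may take $|\lambda|=1$. Interior regularity for the Stokes system \cite[Ch.~IV]{G}, iterated with right side $-\lambda\rho u$, gives
\begin{equation}\label{int}
\|u\|_{L^\infty(B_1)}+\|u\|_{H^2(B_1)}+\|\nabla P\|_{L^2(B_1)}\lesssim\|u\|_{L^2(B_2)} .
\end{equation}
The constant depends only on a bound for $|\lambda|\rho$. This proves \eqref{decay} for bounded $R$. By iteration, it then suffices to prove \eqref{decay} with $C=1$, for one fixed ratio $r/R$ and all large $R$.

Arguing by contradiction and rescaling to $B_1$, we consider sequences with
\[
\lambda_j\rho_ju_j-h_j^2\Delta u_j+\nabla P_j=0,\qquad\Div u_j=0,\qquad\|u_j\|_{L^2(B_1)}=1,
\]
where $h_j\to0$, $\lambda_j\to\lambda$, $|\lambda|=1$ and $\re\lambda\ge0$. It is enough to find $\varkappa\in(1/\sqrt2,1)$ and $C_0$, depending only on $N,\rho_*,\rho^*$, such that along a subsequence
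\begin{equation}\label{claim}
\limsup_j\int_{B_\theta}|u_j|^2\le C_0\theta^{(N-2)\varkappa}\qquad(0<\theta\le1/8).
\end{equation}
Indeed, we then take any $\mu_1$ between $(N-2)/\sqrt2$ and $(N-2)\varkappa$, and fix a small ratio $\theta$.

\emph{Step 2: the limit.} Sum \eqref{int} over balls of radius $h_j$. For $0\le\varphi\in C_c^\infty(B_1)$ this gives
\begin{equation}\label{summed}
\int\varphi\big(h_j^2|\nabla u_j|^2+h_j^4|\nabla^2u_j|^2+|\nabla P_j|^2\big)\le C\int\varphi|u_j|^2+o(1).
\end{equation}
Normalize $P_j$ to have mean zero on $B_{1/2}$. Along a subsequence, $u_j\rightharpoonup u$ in $L^2$, and $P_j\to P$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. We may also assume that, as measures,
\[
\rho_j|u_j|^2\to m,\qquad\rho_ju_j\cdot u_j\to m',\qquad h_j^2|\nabla u_j|^2\to n,\qquad h_j^2\nabla u_j:\nabla u_j\to n' .
\]
Test the equation with $\varphi\bar u_j$ and with $\varphi u_j$, and move the derivative from $P_j$ onto $\varphi$. In the limit,
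\begin{equation}\label{divcurl}
-\bar u\cdot\nabla P=\lambda m+n,\qquad-u\cdot\nabla P=\lambda m'+n' .
\end{equation}
Since $\re\lambda\ge0$, the first identity shows that $m,n\in L^1_{loc}$. By lower semicontinuity and \eqref{summed}, almost everywhere
\begin{equation}\label{c1}
|u|^2+|\nabla P|^2\le Cm,\qquad|m'|\le m,\qquad|n'|\le n\le Cm .
\end{equation}
For $|c|=1$ let $y_j=\im(cu_j)$. Then $h_j^2\int\varphi|\nabla y_j|^2=-\int\varphi\,y_j\cdot h_j^2\Delta y_j+o(1)$. Apply Cauchy--Schwarz, \eqref{summed} and Lebesgue differentiation. With $\zeta=c^2$, we obtain almost everywhere
\begin{equation}\label{c2}
(n-\re(\zeta n'))^2\le Cm\,(m-\re(\zeta m'))\qquad\text{for all }|\zeta|=1 .
\end{equation}

\emph{Step 3: an algebraic inequality.} We claim that there are $\varkappa\in(1/\sqrt2,1)$ and $c_1>0$ such that for each $\lambda$ there is an angle $\vartheta$ with
\begin{equation}\label{alg}
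\re\big(e^{-i\vartheta}(\lambda m+n)\big)\ge\varkappa|\lambda m'+n'|+c_1m
\end{equation}
for all quadruples $(m,m',n,n')$ satisfying \eqref{c1} and \eqref{c2}. By homogeneity we take $m=1$. The quadruples then form a compact set, and so do the values of $\lambda$. It is therefore enough to find, for each $\lambda$, an angle with
\[
\sqrt2\,\re\big(e^{-i\vartheta}(\lambda+n)\big)>|\lambda m'+n'| .
\]
If $\re\lambda>0$, take $\vartheta=\frac12\arg\lambda$. If $\lambda=i$, take $\vartheta=\pi/4+t$ with $t>0$ small. The left side is then $(1+n)\cos t+(1-n)\sin t$, which exceeds $1+n$ when $n\le1/2$.

When $n\ge1/2$ we have $|im'+n'|<1+n$. Indeed, equality would force $|m'|=1$ and $n'=inm'$, whereas \eqref{c2} with $\zeta=\bar m'$ would give $n'=nm'$. By compactness this gap is uniform, so a small $t$ works here too. The case $\lambda=-i$ is symmetric.

\emph{Step 4: Moser iteration.} Let $2\le s\le s_0:=2/(1-\varkappa)$ and $P_k=\min\{|P|,k\}$. On the set $\{|P|<k\}$,
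\[
\nabla(P_k^{s-2}P)=\tfrac s2|P|^{s-2}\nabla P+(\tfrac s2-1)|P|^{s-4}P^2\nabla\bar P .
\]
Since $1-2/s\le\varkappa$, \eqref{divcurl} and \eqref{alg} give, on this set and on its complement,
\[
\re\big(-e^{-i\vartheta}\bar u\cdot\nabla(P_k^{s-2}P)\big)\ge c_1P_k^{s-2}m .
\]
Test $\Div\bar u=0$ with $\chi^2P_k^{s-2}P$, where $\chi$ is a cutoff. Using \eqref{c1} and letting $k\to\infty$, we get
\[
\int\chi^2|P|^{s-2}m\lesssim\int|\nabla\chi|^2|P|^s .
\]
As $|\nabla P|^2\le Cm$, Sobolev's inequality raises the local integrability of $P$ from $s$ to $sN/(N-2)$. After finitely many steps, $P$ is bounded in $L^{s_0N/(N-2)}(B_{1/4})$. The case $s=2$ and H\"older's inequality now give
\[
\int_{B_\theta}m\lesssim\theta^{-2}\int_{B_{2\theta}}|P|^2\lesssim\theta^{(N-2)(1-2/s_0)}=\theta^{(N-2)\varkappa},
\]
which proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pres}]
(A) Set $\sigma_*=(N-\mu_1)/2$ and choose $\mu$ with $N-2\sigma<\mu<\mu_1$. Let $\omega_{x_0,r}=(1+|x-x_0|/r)^{-\mu}$. Let $A_0=B(x_0,r)$, and let $A_j$, $j\ge1$, be the dyadic shells around it. The $L^2$ bound and Lemma \ref{Ldecay} give
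\[
\|\lambda\Rl(f1_{A_j})\|_{L^2(A_i)}\lesssim\min\{1,2^{(i-j)\mu_1/2}\}\|f\|_{L^2(A_j)} .
\]
By Schur's test, $\lambda\Rl$ is bounded on $L^2(\omega_{x_0,r})$, uniformly in $x_0$ and $r$. We take $\omega=\omega_{0,1}$. The bound on $M_\sigma$ follows from $\|f\|_\sigma^2\approx\sup_{x_0,r}r^{2\sigma-N}\int|f|^2\omega_{x_0,r}$.

(B) Take $\omega=1$. With $T_\lambda=\lambda\rho^*(\lambda\rho^*-\Delta)^{-1}\PP$, the field $v=\lambda\rho^*\Rl f$ solves
\[
v=T_\lambda\big(f+(1-\rho/\rho^*)v\big).
\]
The norm of $T_\lambda$ is at most $1/\cos\delta$ on $L^2$, and it is bounded on each $L^a$, $1<a<\infty$, by Mikhlin's theorem. By the Riesz--Thorin theorem, $(1-\rho_*/\rho^*)\|T_\lambda\|_{L^a\to L^a}$ stays below a constant less than $1$ if $\delta$ and $|a-2|$ are small. The same holds for $2\le a\le N$ if $\rho^*/\rho_*$ is close to $1$. A Neumann series concludes the proof.
\end{proof}

\section{Construction of the density}\label{AB}

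We prove Proposition \ref{Pamp}. Let $A$ be a matrix field homogeneous of degree $0$. We call $\nu$ an \emph{exponent} of $A$ if $\Div(A\nabla P)=0$ in $\RR^N\setminus0$ for some $P=r^\nu g(x/r)$, where $r=|x|$ and $0\ne g\in H^1(\SSS^{N-1})$.

\subsubsection*{Step 1: a singular solution}
Take $\mu$ slightly larger than $(N-2)/\sqrt2$ and put $\nu_0=(2-N-\mu)/2$. Then $N-1+\nu_0=(N-\mu)/2$ lies in $(\sigma_N-\delta,\sigma_N)$. Let $\mathrm w=x_1+ix_2$, $J=(-x_2,x_1,0,\dots,0)$, $P=r^{\nu_0-1}\mathrm w$ and $\xi=\nabla P$. Then $x\cdot\xi=\nu_0P$ and $J\cdot\xi=iP$. Thus $\re\xi$ and $\im\xi$ are independent where $\mathrm w\ne0$. They are also independent where $\mathrm w=0$, since there $\xi=r^{\nu_0-1}\nabla\mathrm w$.

The two fields
\[
V_0=-r^{-2}P\big(x+i(\nu_0+N-2)J\big),\qquad V_1=r^{\nu_0-1}\nabla\mathrm w-\frac{\nu_0-1}{\nu_0+N-2}\,r^{\nu_0-3}\mathrm w\,x
\]
are divergence free. On the unit sphere, $\bar\xi\cdot V_0=\mu|P|^2$ and $\xi\cdot V_0=(N-2)P^2$. At the points of the sphere where $\mathrm w=0$, we have $\bar\xi\cdot V_1=2$ and $\xi\cdot V_1=0$. Consider the conditions
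\begin{equation}\label{cone}
\bar\xi\cdot G=b_1+ib_2,\qquad b_1,b_2>0,\qquad|\xi\cdot G|<b_1+b_2 .
\end{equation}
They define an open convex cone of vectors $G$. Because $\sqrt2\mu>N-2$, the vector $(1+i)V_0$ belongs to this cone where $\mathrm w\ne0$, and it vanishes where $\mathrm w=0$. The vector $(1+i)V_1$ belongs to it near $\{\mathrm w=0\}$. Hence $G=(1+i)(V_0+tV_1)$ satisfies \eqref{cone} on the whole sphere if $t>0$ is small.

Let $\zeta$ be the vector in the span of $\xi$ and $\bar\xi$ with $\zeta\cdot\xi=1$ and $\zeta\cdot\bar\xi=0$. Let $\pi^\perp$ be the orthogonal projection onto the complement of that span. For $|c|<1$ the real symmetric matrix
\[
B_c=\zeta\otimes\bar\zeta+\bar\zeta\otimes\zeta+c\,\zeta\otimes\zeta+\bar c\,\bar\zeta\otimes\bar\zeta
\]
is positive definite on the plane of $\re\xi$ and $\im\xi$, and $B_c\xi=\bar\zeta+c\zeta$. With $c=\xi\cdot G/(b_1+b_2)$, define on the sphere
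\[
A=b_1B_c+ib_2B_{-ic}+\pi^\perp G\otimes\zeta+\zeta\otimes\pi^\perp G+(1+i)L\pi^\perp .
\]
Then $A\xi=G$, so $\nu_0$ is an exponent of $A$. For large $L$, both $\re A$ and $\im A$ are positive definite. Taking $\lambda^{-1}=t'+i$ with $t'>0$ small, we have $\re\lambda>0$ and
\[
A=B+\lambda^{-1}C,
\]
where $B$ and $C$ are continuous, real, symmetric and positive definite.

\subsubsection*{Step 2: exponents are stable}
Suppose that $A_n\to A$ almost everywhere on the sphere, and that the matrices $e^{-i\pi/4}A_n$ are uniformly bounded and coercive. We show that each exponent $\nu_0$ of $A$ is a limit of exponents of $A_n$.

The exponents are the values of $\nu$ for which the operator $T(\nu):H^1\to(H^1)^*$ given by
\[
\langle T(\nu)g,h\rangle=\int_{\SSS^{N-1}}A(\nu gx+\nabla g)\cdot\big((2-N-\nu)\bar hx+\nabla\bar h\big)
\]
has a kernel. This is a holomorphic Fredholm family of index zero, and it is invertible at $\nu=(2-N)/2$ by coercivity. So the exponents are isolated.

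Take a small circle around $\nu_0$ containing no exponent of $A$. On this circle $T_n(\nu)^{-1}$ is uniformly bounded for large $n$. Otherwise G\aa rding's inequality and Rellich's theorem would produce an exponent of $A$ on it. If $A_n$ had no exponent inside the circle, the maximum principle would bound $T_n(\nu_0)^{-1}$ as well. This is impossible along any subsequence, because $T_n(\nu_0)g\to0$ for $g\in\ker T(\nu_0)$.

\subsubsection*{Step 3: realization by a periodic density}
For a density $\varrho$ on $\TT^N$, bounded above and below, and for $\xi\in\mathbb C^N$, solve
\begin{equation}\label{cell}
\lambda\varrho W-\Delta W+\nabla\pi=\xi,\qquad\Div W=0\qquad\text{on }\TT^N .
\end{equation}
Put $K(\varrho)\xi=\langle W\rangle$, where $\langle\cdot\rangle$ denotes the mean. Then
\[
\bar\xi\cdot K\xi=\bar\lambda\langle\varrho|W|^2\rangle+\langle|\nabla W|^2\rangle,\qquad\lambda\langle\varrho W\rangle=\xi .
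\]
So $e^{-i\pi/4}K$ is bounded and coercive, with constants depending only on $\lambda$ and the bounds for $\varrho$. Moreover $K$ is continuous under almost everywhere convergence of densities with common bounds.

Consider a constant matrix
\[
A'=\sum_jb_j\,e_j\otimes e_j+\lambda^{-1}\sum_jc_j\,e'_j\otimes e'_j,
\]
where the sums are finite, $b_j,c_j>0$, and $e_j,e_j'$ are unit vectors with rational directions. Since $N\ge3$, there are disjoint closed geodesics in $\TT^N$ with these directions. Surround them by disjoint round pipes. Set $\varrho=1/M$ in the pipes of the first family, $\varrho=\varrho_j$ in those of the second, and $\varrho=M$ elsewhere.

As $M\to\infty$, the energy identity and Poincar\'e's inequality bound $W$ in $H^1$. Its weak limit vanishes outside the pipes and solves \eqref{cell} with Dirichlet conditions in each pipe, with $\varrho=0$ in the first family. In a pipe of direction $e$, this solution is $(\xi\cdot e)f\,e$, where $\lambda\varrho f-\Delta f=1$ on the cross-section and $f=0$ on its boundary. The transverse part of $\xi$ is absorbed by the pressure. The pipe therefore contributes $\langle f\rangle\,e\otimes e$ to the limit of $K$.

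In the first family, $\langle f\rangle$ takes any small positive value as the radius varies. In the second, with fixed radius, $\lambda\varrho_j\langle f\rangle$ tends to the volume fraction of the pipe as $\varrho_j\to\infty$. Hence, for every small $t>0$, the parameters can be chosen so that $t^{-1}K(\varrho)=A'+o(1)$ as $t\to0$.

Now partition the sphere into finitely many small pieces. On each piece, approximate the matrix of Step 1 by some $A'$, and use the same $t$ for all pieces. By Step 2 we obtain $\varrho(z,y)$, piecewise constant in $z\in\SSS^{N-1}$, such that $K(z):=K(\varrho(z,\cdot))$ has an exponent close to $\nu_0$. Mollify $\varrho$ in both variables, which preserves its bounds, and apply Step 2 again. We obtain a smooth $\varrho$, extended to be homogeneous of degree $0$ in $z$, for which $K$ has an exponent $\nu$ with $N-1+\re\nu\in(\sigma_N-\delta,\sigma_N)$. The corresponding solution $P_0=r^\nu g$ is smooth away from the origin, by elliptic regularity.

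\subsubsection*{Step 4: the field $\phi$}
Let $(\Phi,\pi)(z,\cdot)$ solve \eqref{cell} with density $\varrho(z,\cdot)$, with $\xi=\nabla P_0(z)$ and $\langle\pi\rangle=0$. Then $V=K\nabla P_0$, which proves (b). Define the antisymmetric matrices
\[
\Sigma_{ij}=\Delta_y^{-1}(\partial_{y_j}\Phi_i-\partial_{y_i}\Phi_j),\qquad\Psi_{ij}(x)=\frac{V_ix_j-V_jx_i}{\nu+N-2}+\Sigma_{ij}(x,x).
\]
Let $\chi$ be a cutoff with values in $[0,1]$, equal to $0$ in $B_1$ and to $1$ outside $B_2$. Set
\[
\phi_i=\sum_j\partial_j(\chi\Psi_{ij}),\qquad Q=\chi\,(\pi(x,x)-P_0),\qquad\rho_0=\chi\varrho(x,x)+1-\chi .
\]
Then $\Div\phi=0$. For $|x|\ge2$ we have $\phi=\Phi(x,x)+(\Div_z\Sigma)(x,x)$. Each derivative in $z$ gains a factor $|x|^{-1}$, and by \eqref{cell} the terms of order $|x|^{s-N}$ in $E$ cancel. This proves (a).

Suppose that $\Phi$ did not depend on $y$. Then $V=\nabla P_0/(\lambda\langle\varrho\rangle)$, so $\Div(\langle\varrho\rangle^{-1}\nabla P_0)=0$. Separating variables in this real scalar equation gives $\nu(\nu+N-2)\ge0$. That is impossible, because $2-N<\re\nu<0$. Hence $\widehat\Phi(z_0,m)\ne0$ for some $z_0$ and some $m\ne0$. This coefficient is orthogonal to $m$, and \eqref{cell} gives $\lambda\widehat{\varrho\Phi}=-|m|^2\widehat\Phi-im\widehat\pi$ at $(z_0,m)$. This proves (c). \qed

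\end{document}
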